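\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\A{\mathscr A}
\def\B{\mathscr B}
\def\LL{\mathscr L}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\bI{\mathbf I}
\def\bJ{\mathbf J}
\def\bK{\mathbf K}
\def\geq{\geqslant}
\def\leq{\leqslant}

\subjclass[2020]{Primary 32S05; Secondary 13H15}

\begin{document}

\title[{\L}ojasiewicz exponents and B\'ezout's inequality]
{{\L}ojasiewicz exponents of weighted homogeneous ideals and B\'ezout's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bivi\`a-Ausina and Encinas on the
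{\L}ojasiewicz exponent of $n$ ideals in a weighted homogeneous filtration.
The proof uses neither integral closures nor relative exponents. We also show
that one inequality of the original statement is false without an additional
hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be the maximal ideal of $\O_n=\C\{x_1,\dots,x_n\}$ and let $I$ be an
$m$-primary ideal. By the work of Lejeune and Teissier \cite{LT}, the
{\L}ojasiewicz exponent of $I$ is the infimum of the quotients $t/s$ for which
$m^t$ is integral over $I^s$, or equivalently, for which $I^s$ and $I^s+m^t$
have the same multiplicity. Using mixed multiplicities in the last condition,
Bivi\`a-Ausina \cite{B2009} attached an exponent $\LL_0(\bI)$ to suitable
$n$-tuples of ideals $\bI=(I_1,\dots,I_n)$ (see Definition \ref{defL}).

Let us give the variables weights $w_1,\dots,w_n$ and fix degrees
$r_1,\dots,r_n$. Let $\bA$ and $\bB$ be the $n$-tuples whose $i$-th ideals are
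generated by the monomials of weighted degree exactly $r_i$ and at least $r_i$,
respectively. The main theorem of Bivi\`a-Ausina and Encinas
\cite[Theorem 4.5]{BE2011} concerns an $n$-tuple $\bJ$ with the same degrees and
the same finite Rees' mixed multiplicity as $\bA$. (We refer throughout to the
arXiv text of \cite{BE2011}.) It asserts that
\begin{equation}\label{original}
\LL_0(\bJ)\leq\LL_0(\bA)\leq\LL_0(\bB)\leq\frac{\max_i r_i}{\min_i w_i},
\end{equation}
and that the four numbers coincide when $\bJ$ admits a $w$-matching
(Definition \ref{matching}). It was motivated by the formula of Krasi\'nski,
Oleksik and P{\l}oski \cite{KOP} for gradients of weighted homogeneous
polynomials in three variables, which Brzostowski \cite{Br} has since proved in
every dimension.

The last inequality of (\ref{original}) takes most of the work in
\cite{BE2011}. There an exponent $\LL_D$ relative to an auxiliary ideal $D$ is
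introduced, its behaviour under powers is determined, and the inequality
$\LL_0(\bI)\leq\LL_0(D)\LL_D(\bI)$ is deduced from Rees' characterization of
integral dependence by multiplicities. For a suitable monomial ideal $D$, the
two factors are then estimated separately, the first one through its Newton
polyhedron. The same auxiliary results underlie the extension to Newton
filtrations in \cite[\S 2 and Theorem 3.11]{BE2013}, which is quoted in
\cite[Theorem 4.1]{B2019}. We know of no other proof.

In this note we show that no auxiliary ideal is needed. With $q=\min_iw_i$, and
with $\B_d$ the ideal of germs of weighted degree at least $d$, it is enough to
take multiplicities in the inclusions
$$
(J_i+m^t)^s\subseteq J_i^s+m^t\subseteq \B_{\min\{sr_i,\,tq\}}.
$$
The resulting upper and lower bounds agree as soon as $tq\geq s\max_ir_i$. This
one step gives both the multiplicity of the powers of $\bJ$ and the bound on
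$\LL_0(\bJ)$, and it replaces all the results of \cite[\S 3]{BE2011}. The only
theorems that we quote are Rees' description of mixed multiplicities by general
elements and the local B\'ezout inequality. For the case of equality we keep the
idea of \cite{BE2011}, which is to test on pure monomials.

The first inequality of (\ref{original}) is false in the stated generality
(Example \ref{counter}). Theorem \ref{main} contains every other assertion of
\cite[Theorem 4.5]{BE2011} under the original hypotheses, including
$\LL_0(\bJ)\leq\LL_0(\bB)$ and the equality of all four numbers under a
$w$-matching. It also gives the first inequality when $\bJ\subseteq\bA$, an
inclusion that the argument of \cite{BE2011} uses tacitly. The term
$\LL_0(\bA)$ is absent from the later statement \cite[Theorem 4.1]{B2019}.

\section{Mixed multiplicities and {\L}ojasiewicz exponents}

Bold letters denote $n$-tuples of proper ideals of $\O_n$. Inclusions, powers
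and sums are taken componentwise; for instance
$\bI^s+m^t=(I_1^s+m^t,\dots,I_n^s+m^t)$. The letters $s,t$ always denote
positive integers. Given $g=(g_1,\dots,g_n)$ with all $g_i\in m$, we put
$$
\ell(g)=\dim_\C\O_n/\langle g_1,\dots,g_n\rangle\in\Z_{\geq1}\cup\{\infty\},
$$
and we write $g\in\bI$ when $g_i\in I_i$ for all $i$.

Let $K_1,\dots,K_n$ be $m$-primary. For large $u_1,\dots,u_n$, the colength of
$K_1^{u_1}\cdots K_n^{u_n}$ is a polynomial in $u_1,\dots,u_n$, and the
{\it mixed multiplicity} $e(\bK)$ is its coefficient of $u_1\cdots u_n$ (see
\cite[\S 17.4]{HS}). Replacing each $u_i$ by $su_i$ gives
\begin{equation}\label{homog}
e(\bK^s)=s^ne(\bK).
\end{equation}
These are the two classical theorems that we use.

\begin{thm}[Rees {\cite{Rees}}; see {\cite[\S\S 17.3--17.5]{HS}}]\label{rees}
Let $K_1,\dots,K_n$ be $m$-primary ideals, each with a fixed finite generating
system. Then $e(\bK)\leq\ell(g)$ for all $g\in\bK$. Equality holds when the
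$g_i$ are sufficiently general $\C$-linear combinations of the given generators
of the $K_i$.
\end{thm}

Thus $e(\bK)=\min_{g\in\bK}\ell(g)$. In particular, enlarging the ideals does
not increase $e(\bK)$.

\begin{thm}[B\'ezout's inequality; see {\cite[\S 12.4]{F}}]\label{bezout}
Let $d_i\geq1$ and $g_i\in m^{d_i}$ for $i=1,\dots,n$, and suppose that
$\ell(g)<\infty$. Then $\ell(g)\geq d_1\cdots d_n$. Equality holds if each $g_i$
is a homogeneous polynomial of degree $d_i$.
\end{thm}

\begin{defn}[\cite{B2008,B2009}]\label{defL}
The {\it Rees' mixed multiplicity} of $\bI$ is
$\sigma(\bI)=\sup_{t}e(\bI+m^t)$. When it is finite, we set
$$
r(\bI)=\min\{t: e(\bI+m^t)=\sigma(\bI)\},\qquad
\LL_0(\bI)=\inf_{s}\frac{r(\bI^s)}{s},
$$
and we call $\LL_0(\bI)$ the {\it {\L}ojasiewicz exponent} of $\bI$.
\end{defn}

\section{Ideals in a weighted homogeneous filtration}

Let us fix positive integers $w_1,\dots,w_n$ and $r_1,\dots,r_n$, and put
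$$
p=\max_i r_i,\qquad q=\min_i w_i,\qquad N=\frac{r_1\cdots r_n}{w_1\cdots w_n}.
$$
The {\it $w$-degree} of $x_1^{k_1}\cdots x_n^{k_n}$ is $\sum_i w_ik_i$. We write
$d_w(h)$ for the least $w$-degree of a monomial occurring in $h\in\O_n$, with
$d_w(0)=\infty$, and we put $d_w(I)=\min_{h\in I}d_w(h)$ for an ideal $I$. A
$\C$-linear combination of monomials of $w$-degree $d$ is called {\it weighted
homogeneous of degree $d$}. Let $\A_d$ be the ideal generated by these monomials
and let $\B_d=\{h:d_w(h)\geq d\}$. Finally, let
$$
\bA=(\A_{r_1},\dots,\A_{r_n}),\qquad \bB=(\B_{r_1},\dots,\B_{r_n}).
$$

The next two lemmas are known, and we include their proofs. The first is the
weighted form of Theorem \ref{bezout} (compare \cite[\S 12]{AGV} and
\cite[Proposition 3.2]{BE2013}). The second is part of
\cite[Proposition 4.2]{BE2011}; the standard use of Nakayama's lemma below
takes the place of \cite[Proposition 2.9]{B2008}.

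\begin{lem}\label{wbezout}
Let $d_i\geq 1$ and $g_i\in\B_{d_i}$ for $i=1,\dots,n$, and suppose that
$\ell(g)<\infty$. Then $\ell(g)\geq\prod_i d_i/w_i$. Equality holds if each
$g_i$ is weighted homogeneous of degree $d_i$.
\end{lem}

\begin{proof}
Let $h_i=g_i(x_1^{w_1},\dots,x_n^{w_n})$. Since $\O_n$ is free of rank
$w_1\cdots w_n$ over $\C\{x_1^{w_1},\dots,x_n^{w_n}\}$, we have
$\ell(h)=w_1\cdots w_n\,\ell(g)$. Moreover $h_i\in m^{d_i}$, and $h_i$ is
homogeneous of degree $d_i$ if $g_i$ is weighted homogeneous of that degree. Now
apply Theorem \ref{bezout} to $h$.
\end{proof}

\begin{lem}\label{sigmaA}
If $\sigma(\bA)<\infty$, then $\sigma(\bA)\leq N$.
\end{lem}

\begin{proof}
Let $t>\sigma(\bA)$. By Theorem \ref{rees} there are $g_i=a_i+b_i$, with $a_i$
weighted homogeneous of degree $r_i$ and $b_i\in m^t$, such that
$\ell(g)=e(\bA+m^t)<t$. The ideal $G=\langle g_1,\dots,g_n\rangle$ has colength
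less than $t$, so it contains $m^{t-1}$. Hence $b_i\in mG$, and
$a_1,\dots,a_n$ generate $G$ by Nakayama's lemma. Thus $\ell(a)$ is finite, and
it equals $N$ by Lemma \ref{wbezout}. As $a\in\bA$, Theorem \ref{rees} gives
$e(\bA+m^u)\leq N$ for all $u\geq1$.
\end{proof}

\begin{defn}\label{matching}
We say that $\bI$ {\it admits a $w$-matching} if, for some permutation $\tau$ of
$\{1,\dots,n\}$ and some index $i_0$, we have $w_{i_0}=q$, $r_{\tau(i_0)}=p$ and
$$
x_i^{r_{\tau(i)}/w_i}\in I_{\tau(i)}\quad\text{for all } i\neq i_0,
$$
these exponents being integers.
\end{defn}

When $d_w(I_i)=r_i$ for all $i$, this is \cite[Definition 4.3]{BE2011}. The
following proposition is the central step.

\begin{prop}\label{key}
Let $\bI\subseteq\bB$ and suppose that $\sigma(\bI)\leq N$. Then, for all $s$,
$$
\sigma(\bI^s)=s^nN\qquad\text{and}\qquad r(\bI^s)\leq\lceil sp/q\rceil.
$$
If $\bI$ admits a $w$-matching, then $r(\bI^s)=\lceil sp/q\rceil$ for all $s$.
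\end{prop}

\begin{proof}
Since $I_i\subseteq\B_{r_i}$ and $m\subseteq\B_q$, we have
$$
(I_i+m^t)^s\subseteq I_i^s+m^t\subseteq\B_{\min\{sr_i,\,tq\}}.
$$
The first inclusion and (\ref{homog}) give
$e(\bI^s+m^t)\leq s^ne(\bI+m^t)\leq s^nN$. By the second inclusion, we can apply
Lemma \ref{wbezout} with $d_i=\min\{sr_i,tq\}$ to an element $g\in\bI^s+m^t$
such that $\ell(g)=e(\bI^s+m^t)$. Therefore
\begin{equation}\label{squeeze}
\prod_{i=1}^n\frac{\min\{sr_i,tq\}}{w_i}\leq e(\bI^s+m^t)\leq s^nN.
\end{equation}
For $t\geq sp/q$ both ends of (\ref{squeeze}) equal $s^nN$, which proves the
first statement.

Given a $w$-matching, let $g_{\tau(i)}=x_i^{sr_{\tau(i)}/w_i}$ for $i\neq i_0$
and let $g_{\tau(i_0)}=x_{i_0}^t$. Then $g\in\bI^s+m^t$, so
$$
e(\bI^s+m^t)\leq\ell(g)=t\prod_{i\neq i_0}\frac{sr_{\tau(i)}}{w_i}
=\frac{tq}{sp}\,s^nN.
$$
This is less than $s^nN$ for $t<sp/q$. Hence $r(\bI^s)\geq\lceil sp/q\rceil$.
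\end{proof}

\begin{thm}\label{main}
Let $\bJ=(J_1,\dots,J_n)$ be ideals of $\O_n$ with $d_w(J_i)=r_i$ for all $i$,
and suppose that $\sigma(\bJ)=\sigma(\bA)<\infty$. Then:
\begin{enumerate}
\item[(a)] $\LL_0(\bJ)\leq\LL_0(\bB)$ and
$\LL_0(\bA)\leq\LL_0(\bB)\leq p/q$;
\item[(b)] if $\bJ\subseteq\bA$, then also $\LL_0(\bJ)\leq\LL_0(\bA)$;
\item[(c)] if $\bJ$ admits a $w$-matching, then
$$
\LL_0(\bJ)=\LL_0(\bA)=\LL_0(\bB)=\frac pq
=\frac{\max\{r_1,\dots,r_n\}}{\min\{w_1,\dots,w_n\}}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
Both $\bJ$ and $\bA$ are contained in $\bB$, and
$\sigma(\bB)\leq\sigma(\bJ)=\sigma(\bA)\leq N$ by Lemma \ref{sigmaA}. So
Proposition \ref{key} applies to $\bJ$, $\bA$ and $\bB$. Taking $s=q$, we see
that their exponents are at most $p/q$.

If $\bI\subseteq\bI'$ are two of these three $n$-tuples, then
$$
e((\bI')^s+m^t)\leq e(\bI^s+m^t)\leq s^nN.
$$
For $t=r((\bI')^s)$ the first term equals $s^nN$, and hence so does the second.
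Thus $r(\bI^s)\leq r((\bI')^s)$ for all $s$, and $\LL_0(\bI)\leq\LL_0(\bI')$.
This proves (a) and (b).

The monomial $x_i^{r_{\tau(i)}/w_i}$ has $w$-degree $r_{\tau(i)}$, so a
$w$-matching of $\bJ$ is also one of $\bA$ and of $\bB$. By Proposition
\ref{key}, the three exponents are then equal to
$\inf_s\lceil sp/q\rceil/s=p/q$.
\end{proof}

We finish by showing that the hypothesis in (b) cannot simply be omitted.

\begin{ex}\label{counter}
In $\O_2=\C\{x,y\}$, let $w=(3,7)$ and $(r_1,r_2)=(6,14)$. Then $N=4$ and
$\bA=(\langle x^2\rangle,\langle y^2\rangle)$. Let
$$
\bJ=(\langle x^2,y\rangle,\langle y^2\rangle),
$$
so that $d_w(J_1)=6$ and $d_w(J_2)=14$. Both $\bA$ and $\bJ$ contain
$(x^2,y^2)$, so $\sigma(\bA)$ and $\sigma(\bJ)$ are at most $4$. Proposition
\ref{key} now gives $\sigma(\bA^s)=\sigma(\bJ^s)=4s^2$. In particular the
hypotheses of Theorem \ref{main}, which are those of
\cite[Theorem 4.5]{BE2011}, are satisfied.

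Since $e(\bA+m^2)=e(m^2,m^2)=4$, we have $\LL_0(\bA)\leq r(\bA)\leq2$. On the
other hand $(y^s,x^t)\in\bJ^s+m^t$, so $e(\bJ^s+m^t)\leq st$. This forces
$r(\bJ^s)\geq4s$ for all $s$. Therefore
$$
\LL_0(\bJ)\geq4>2\geq\LL_0(\bA),
$$
and the first inequality of (\ref{original}) fails.
\end{ex}

\end{document}
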